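\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfGamma}{\mathbf{\Gamma}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}

\title{Borel-Additive Families and Selectors\\ in Non-Separable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is Borel-additive if all its subfamilies have Borel unions. A problem going back to the 1970s asks whether every point-countable Borel-additive family in a complete metric space has a $\sigma$-discrete refinement. Without extra axioms or bounds on the weight, this was known only when all the unions are $\bfPi^0_3$. We prove in ZFC that the answer is positive, even in absolute Souslin spaces. It follows that on such a space every lower $\bfSig^0_\alpha$-measurable multifunction, $\alpha\geq2$, with non-empty separable complete values in a metric space has a $\bfSig^0_\alpha$-measurable selector. This answers a question of Kaniewski and Pol. The proof pulls the family back to a Baire space and then pushes it down, by a fiberwise quantifier, to the Scott space of countable sets of indices.

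{\bf Key words}: non-separable metric space, Borel-additive family, point-countable family, $\sigma$-discrete refinement, measurable selector, category quantifier, stationary set.
\end{abstract}

\section{Introduction}\label{in}

Many arguments of classical descriptive set theory (DST) take unions over a countable base. In a non-separable metric space there is only a $\sigma$-discrete base. This is often enough, because unions of discrete collections do not raise the Borel class. But Borel functions do not preserve discreteness under preimages. All that one knows at first about the preimages of a discrete collection of open sets is that they form a {\em Borel-additive} family: every subfamily has a Borel union. So the non-separable DST depends on theorems which recover some discreteness from additivity.

The first such theorem is due to R.~Hansell \cite{ha71}: in a complete metric space, and more generally in an absolute Souslin space, every disjoint Souslin-additive family is $\sigma$-discretely decomposable (the definitions are recalled in the next section). J.~Kaniewski and R.~Pol \cite{kp75} extended this to point-finite families and deduced the existence of Borel selectors for compact-valued multifunctions. They asked whether separable complete values may be allowed in place of compact ones.

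Separable values lead to point-countable families. These need not be $\sigma$-discretely decomposable, but for selectors a $\sigma$-discrete refinement suffices. Thus one arrives at the following problem, whose positive solution is stated as a conjecture in \cite{sz11}: {\em does every point-countable Borel-additive family in a complete metric space have a $\sigma$-discrete refinement?} The problem has been approached from three sides.

The first approach restricts the size of the sets. Pol \cite{po78} obtained the positive answer for families whose members have weight at most $\aleph_1$.

The second approach uses additional set-theoretic hypotheses. Positive answers of this kind were obtained by D.~Fremlin \cite{fr87}; see also the earlier work of W.~Fleissner \cite{fl79}.

The third approach restricts the Borel class of the unions. The positive answer was obtained by Hansell \cite{ha86} for $\bfSig^0_2$-additive families, by J.~Spurn\'y \cite{sp07} for $\bfPi^0_2$-additive families, and by Spurn\'y and M.~Zelen\'y \cite{sz11} for $\bfPi^0_3$-additive families. To our knowledge, no higher level has been settled.

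In this paper we solve the problem in ZFC, with no restriction on the weight or on the class. We show that {\em in an absolute Souslin space every point-countable Borel-additive family has a $\sigma$-discrete refinement} (Theorem \ref{main}). In fact, it suffices that the unions of subfamilies are co-Souslin and the whole union is Souslin. We deduce the positive answer to the question of Kaniewski and Pol, with a selector of the same class as the multifunction (Theorem \ref{select}).

One step of the proof resembles V.~Selivanov's work on the Wadge hierarchy in quasi-Polish spaces \cite{se19}, which builds on \cite{sr07,br}. There a whole family of sets is moved along a continuous open surjection by the existential category quantifier. The family keeps its structure because the quantifier commutes with countable unions and sends every set into its image. We apply a quantifier of this kind to the map which sends a sequence of indices to its range. It is a continuous open surjection with Polish fibers from the Baire space $I^\omega$ onto the Scott space of non-empty countable subsets of the index set $I$.

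Two further ingredients are needed. First, we show that a family without a $\sigma$-discrete refinement has a continuous pullback to $I^\omega$ in which each sequence avoids all the sets that it lists. This step, which seems to be new, is what removes the restriction on the weight. Second, the quantifier must now respect uncountable unions and point-countability. The usual category quantifier does so for families of size $\aleph_1$ if $\covM>\aleph_1$. Under this hypothesis it solves the problem even for Souslin-additive families of Borel sets (Theorem \ref{souslin}). In ZFC we have to take the quantifier over one-point subspaces of the fibers, where it reduces to evaluation. It then loses its regularity, but it still yields a splitting property which can be iterated.

Some tools are borrowed from the earlier work on the problem. Stationary subsets of $\omega_1$ were used to refute $\sigma$-discreteness by Pol \cite{po77,po78}. Reaching a contradiction through a Cantor set with too many definable subsets goes back to \cite{ha71}.

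Section \ref{prel} fixes the terminology. Section \ref{transfer} develops the two transfers. Section \ref{results} contains the main theorems and examples showing that their assumptions are needed, and Section \ref{con} lists some questions.

\section{Preliminaries}\label{prel}

We work in ZFC. For unexplained notions of topology, DST and set theory see \cite{en89,ku66}, \cite{ke95} and \cite{je03}, respectively. Countable sets may be finite or empty.

\subsection{Sequences and stationary sets}\label{seq}

For a non-empty set $L$, let $L^*$ be the set of finite strings over $L$, with the empty string $\varepsilon$ and the prefix relation $\sqsubseteq$. The {\em Baire space} $L^\omega$ carries the product of discrete topologies. Its basic open sets are $sL^\omega=\{z\mid s\sqsubseteq z\}$, $s\in L^*$. The prefix of $z$ of length $n$ is denoted by $z|n$.

A {\em club} is a closed unbounded subset of $\omega_1$. A set $S\subseteq\omega_1$ is {\em stationary} if it meets all clubs, and {\em bistationary} if both $S$ and $\omega_1\setminus S$ are stationary. Bistationary sets exist \cite{je03}.

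By a {\em chain} we mean an increasing sequence $\{a_\xi\}_{\xi<\omega_1}$ of non-empty countable sets such that $a_\lambda=\bigcup_{\xi<\lambda}a_\xi$ for all limit $\lambda>0$. The usual closing-off argument gives the following.

\begin{Proposition}\label{club}
Let $\{a_\xi\}$ be a chain with union $K$, and let $g(s)$ be a countable subset of $K$ for each $s\in K^*$. Then $\{\xi\mid\forall s\in a_\xi^*\,(g(s)\subseteq a_\xi)\}$ is a club.
\end{Proposition}

The hypothesis $\covM>\aleph_1$ says that no non-empty Polish space is a union of $\aleph_1$ meager subsets. It follows from MA$+\neg$CH.

\subsection{Borel and Souslin sets in metric spaces}\label{sets}

Metric spaces may have any weight. The levels of the Borel hierarchy are denoted by $\bfSig^0_\alpha,\bfPi^0_\alpha$, $1\leq\alpha<\omega_1$. A set is {\em Souslin} if it has the form $\bigcup_{p\in\omega^\omega}\bigcap_nF_{p|n}$ with all $F_\sigma$, $\sigma\in\omega^*$, closed. Complements of Souslin sets are {\em co-Souslin}, and sets with both properties are {\em bi-Souslin}. The next facts are classical \cite{ku66,ke95}.

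\begin{Proposition}\label{sous}
In metric spaces, the Souslin sets include the Borel sets, have the Baire property, and are closed under countable unions, countable intersections and continuous preimages.
\end{Proposition}

A space $X$ is {\em absolute Souslin} if it is, up to homeomorphism, a Souslin subset of a complete metric space $\hat X$. We then use on $X$ the metric of $\hat X$. Note that the Souslin subsets of $X$ are also Souslin in $\hat X$.

A collection of sets is {\em discrete} if each point of the space has a neighbourhood meeting at most one of its members, and {\em $\sigma$-discrete} if it is a countable union of discrete collections. Every metric space has a $\sigma$-discrete base \cite{en89}.

\begin{Proposition}\label{discr}
In a metric space, the classes $\bfSig^0_\alpha$, $\bfPi^0_\alpha$ and the class of bi-Souslin sets are closed under unions of discrete collections.
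\end{Proposition}

For the Borel classes this is a theorem of D.~Montgomery \cite{mo35}, see also \S30 in \cite{ku66}. If $\calR$ is a discrete collection of Souslin sets, represent each $R\in\calR$ by closed sets $F^R_\sigma\subseteq\overline R$; then the closed sets $\bigcup_RF^R_\sigma$ represent $\bigcup\calR$. For the complement use the equality $X\setminus\bigcup\calR=(X\setminus\bigcup_R\overline R)\cup\bigcup_R(\overline R\setminus R)$.

\subsection{Additive families}\label{fam}

For a family $\calA=\{A_i\}_{i\in I}$ of subsets of $X$, a set $J\subseteq I$ and a point $x\in X$ we write
$$A_J=\bigcup_{i\in J}A_i,\qquad I(x)=\{i\in I\mid x\in A_i\}.$$
The family is {\em point-countable} (resp.\ {\em point-finite}) if all the sets $I(x)$ are countable (resp.\ finite). For a class of sets $\bfGamma$, it is {\em $\bfGamma$-additive} if $A_J\in\bfGamma$ for all $J\subseteq I$. For Borel-additive families no common bound on the classes of the sets $A_J$ is assumed.

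A {\em refinement} of $\calA$ is a collection $\calR$ such that $\bigcup\calR=A_I$ and each member of $\calR$ is contained in some $A_i$. The family is {\em $\sigma$-discretely decomposable} if one can write $A_i=\bigcup_nA_{i,n}$ so that, for each $n$, every point has a neighbourhood meeting $A_{i,n}$ for at most one $i$. This implies the existence of a $\sigma$-discrete refinement.

\section{Transfer of families}\label{transfer}

Throughout this section, $X\subseteq\hat X$ is an absolute Souslin space, $\calB$ is a $\sigma$-discrete base of $X$ consisting of non-empty sets, and $\calA=\{A_i\}_{i\in I}$ is a family of subsets of $X$. Note that a non-empty set is contained in only countably many members of $\calB$.

\subsection{Small sets}\label{small}

Here we introduce the ideal of sets on which $\calA$ behaves as desired.

\begin{Definition}\label{dsmall}
A {\em table} is a function $c$ assigning a countable set $c(V)\subseteq I$ to each $V\in\calB$. A table $c$ {\em covers} a set $Y\subseteq X$ if $Y\subseteq\bigcup\{V\cap A_i\mid V\in\calB,\ i\in c(V)\}$. A set is {\em small} if some table covers it. A set is {\em positive} if it is Souslin, is contained in $A_I$, and is not small.
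\end{Definition}

\begin{Lemma}\label{ideal}
\begin{enumerate}
\item The small sets form a $\sigma$-ideal which contains every $A_i$.
\item Let $\calB'\subseteq\calB$ and $Y\subseteq\bigcup\calB'$. If $Y\cap V$ is small for every $V\in\calB'$ then $Y$ is small.
\item A set is small iff it is covered by a $\sigma$-discrete collection each member of which is contained in some $A_i$. In this case the members may be taken of the form $V\cap A_i$ with $V\in\calB$. In particular, $\calA$ has a $\sigma$-discrete refinement iff $A_I$ is small.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) The pointwise union of countably many tables is a table, and the constant table $V\mapsto\{i\}$ covers $A_i$.

(2) For $V\in\calB'$ let $c_V$ cover $Y\cap V$. For $W\in\calB$ put
$$c(W)=\bigcup\{c_V(V')\mid V\in\calB',\ V'\in\calB,\ W\subseteq V\cap V'\}.$$
Only countably many pairs $V,V'$ occur here, so $c$ is a table. Let $y\in Y$. Choose $V\in\calB'$ containing $y$, then $V'\in\calB$ and $i\in c_V(V')$ with $y\in V'\cap A_i$, and then $W\in\calB$ with $y\in W\subseteq V\cap V'$. We get $i\in c(W)$ and $y\in W\cap A_i$.

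(3) Let $c$ cover $Y$ and let $\calB=\bigcup_n\calB_n$ with all $\calB_n$ discrete. Enumerate each non-empty $c(V)$ as $\{i(V,k)\mid k<\omega\}$. The countably many collections $\{V\cap A_{i(V,k)}\mid V\in\calB_n,\ c(V)\neq\emptyset\}$, where $n,k<\omega$, are discrete and together they cover $Y$.

Conversely, let $\calR=\bigcup_n\calR_n$ cover $Y$, where all $\calR_n$ are discrete and $R\subseteq A_{i(R)}$ for $R\in\calR$. Let $c(V)$ consist of the indices $i(R)$ such that, for some $n$, $R$ is the only member of $\calR_n$ meeting $V$. Then $c$ is a table. If $y\in R\in\calR_n$ then $i(R)\in c(V)$ for every sufficiently small basic neighbourhood $V$ of $y$. So $c$ covers $Y$.
\qed

\subsection{Pulling back to a Baire space}\label{pull}

Here we construct continuous maps from Baire spaces into positive sets. The next lemma is a fusion argument of a familiar kind. We will use it twice, with $L=I$ and with $L=\{0,1\}$.

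\begin{Lemma}\label{fusion}
Let $L$ be a non-empty set and let $D$ be positive. Suppose that for every positive $E$ and every $l\in L$ a positive set $\Phi(E,l)\subseteq E$ is given. Then there are positive sets $E_s$, $s\in L^*$, and a continuous function $\varphi:L^\omega\to D$ such that $\varphi(z)\in\Phi(E_{z|n},z(n))$ for all $z\in L^\omega$ and $n<\omega$.
\end{Lemma}

{\em Proof.} For each Souslin set $C\subseteq X$ fix closed subsets $F^C_\sigma$ of $\hat X$ with $C=\bigcup_p\bigcap_mF^C_{p|m}$, and put $C[\sigma]=\bigcup_{p\sqsupseteq\sigma}\bigcap_mF^C_{p|m}$. These sets are Souslin, $C[\varepsilon]=C$, $C[\sigma]=\bigcup_jC[\sigma j]$, and $C[\sigma]\subseteq F^C_\tau$ whenever $\tau\sqsubseteq\sigma$.

By induction on the length $n$ of $s\in L^*$ we define positive sets $D_s,E_s$ and strings $\sigma^0_s,\ldots,\sigma^n_s\in\omega^*$ of length $n$ such that:
\begin{enumerate}
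\item[(a)] $D_\varepsilon=D$ and $D_{sl}=\Phi(E_s,l)$;
\item[(b)] $E_s\subseteq D_{s|k}[\sigma^k_s]$ for all $k\leq n$, and $E_s$ has diameter at most $2^{-n}$;
\item[(c)] $\sigma^k_s\sqsubseteq\sigma^k_{sl}$ for all $k\leq n$ and $l\in L$.
\end{enumerate}
By Lemma \ref{ideal}(2), every positive set has positive subsets of arbitrarily small diameter, namely its intersections with suitable members of $\calB$. This gives $E_\varepsilon\subseteq D$, and we put $\sigma^0_\varepsilon=\varepsilon$.

Suppose the objects are defined for $s$ and its prefixes, and let $l\in L$. Define $D_{sl}$ by (a). Since $D_{sl}\subseteq E_s$, by (b) the set $D_{sl}$ is the union of the countably many Souslin sets
$$D_{sl}[\tau]\cap\bigcap_{k\leq n}D_{s|k}[\sigma^k_sj_k],\qquad\tau\in\omega^{n+1},\quad j_0,\ldots,j_n<\omega.$$
By Lemma \ref{ideal}(1), one of them is positive. Let $E_{sl}$ be a positive subset of it of diameter at most $2^{-n-1}$, and put $\sigma^k_{sl}=\sigma^k_sj_k$ for $k\leq n$ and $\sigma^{n+1}_{sl}=\tau$. This completes the induction.

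For $z\in L^\omega$ the sets $E_{z|n}$ are non-empty and decreasing, and their diameters tend to $0$. So their closures in $\hat X$ have a unique common point $\varphi(z)$. If $z|n=z'|n$ then the distance between $\varphi(z)$ and $\varphi(z')$ is at most $2^{-n}$, hence $\varphi$ is continuous.

Fix $z$ and $k$, and let $C=D_{z|k}$. By (c), $p=\bigcup_{n\geq k}\sigma^k_{z|n}$ is an element of $\omega^\omega$. For any $m$ and any $n\geq\max(k,m)$ we have $E_{z|n}\subseteq C[p|n]\subseteq F^C_{p|m}$, hence $\varphi(z)\in F^C_{p|m}$. Therefore $\varphi(z)\in D_{z|k}$ for all $k$, and it remains to apply (a).
\qed

\begin{Definition}\label{ddiag}
A cover $\{B_i\}_{i\in I}$ of $I^\omega$ is {\em diagonal} if $z\notin B_{z(n)}$ for all $z\in I^\omega$ and $n<\omega$.
\end{Definition}

\begin{Proposition}\label{diag}
Let all $A_i$ be co-Souslin and let $D$ be positive. Then there is a continuous function $\varphi:I^\omega\to D$ such that $\{\varphi^{-1}(A_i)\}_{i\in I}$ is a diagonal cover of $I^\omega$.
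\end{Proposition}

{\em Proof.} Since $\emptyset\neq D\subseteq A_I$, the set $I$ is non-empty. If $E$ is positive then so is $E\setminus A_i$, because $A_i$ is co-Souslin and small. Apply Lemma \ref{fusion} with $L=I$ and $\Phi(E,i)=E\setminus A_i$. Then $\varphi(z)\in A_I$ and $\varphi(z)\notin A_{z(n)}$ for all $z$ and $n$.
\qed

\subsection{Pushing down by category quantifiers}\label{push}

Here we adapt the category quantifier of Section 4.2 in \cite{se19} to uncountable families.

Let $I\neq\emptyset$, and let $\calS(I)$ be the space of non-empty countable subsets of $I$ with the Scott topology, whose basic open sets are $\{a\mid e\subseteq a\}$ for finite $e\subseteq I$. Let $\rho:I^\omega\to\calS(I)$ send each sequence to its range. This is a continuous open surjection. The fiber $\rho^{-1}(a)$ is a dense $\bfPi^0_2$-subset of the Polish space $a^\omega$.

\begin{Definition}\label{dcarrier}
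A {\em carrier} is a set $Z\subseteq I^\omega$ such that $Z_a=Z\cap\rho^{-1}(a)$ is a non-empty Polish space for each $a\in\calS(I)$. For $B\subseteq I^\omega$ we put
$$\rho_Z[B]=\{a\in\calS(I)\mid B\cap Z_a\text{ is non-meager in }Z_a\}.$$
For $Z=I^\omega$ we write simply $\rho[B]$.
\end{Definition}

Thus $B\mapsto\rho[B]$ is the quantifier used in \cite{sr07,br,se19}. As in those papers, for any carrier the operator $\rho_Z[\cdot]$ is monotone, commutes with countable unions, and satisfies $\rho_Z[B]\subseteq\rho(B)$. By the Baire category theorem, $\rho_Z[I^\omega]=\calS(I)$.

We say that a carrier $Z$ {\em fits} a family $\{B_i\}_{i\in I}$ if
\begin{enumerate}
\item[(i)] $\rho_Z[B_J]=\bigcup_{i\in J}\rho_Z[B_i]$ for every $J\subseteq I$, and
\item[(ii)] the family $\{\rho_Z[B_i]\}_{i\in I}$ is point-countable.
\end{enumerate}

\begin{Lemma}\label{fits}
Let $\{B_i\}_{i\in I}$ be a point-countable family of subsets of $I^\omega$.
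\begin{enumerate}
\item Any set $Z$ with exactly one point $z_a$ in each fiber $\rho^{-1}(a)$ is a carrier which fits this family.
\item If $\covM>\aleph_1$, $|I|\leq\aleph_1$ and the family is Souslin-additive, then the carrier $I^\omega$ fits it.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) This is clear, since $a\in\rho_Z[B]$ iff $z_a\in B$.

(2) Fix $a$ and work in the Polish space $\rho^{-1}(a)$, where the traces of all $B_J$ have the Baire property. If $B_J$ is non-meager then it is comeager in some non-empty open set $U$. Since $U$ is not a union of $\aleph_1$ meager sets, $B_i$ is non-meager for some $i\in J$. This proves (i). If $B_i$ is non-meager for $\aleph_1$ indices $i$, then for $\aleph_1$ of them it is comeager in the same non-empty member $U$ of a countable base. The corresponding meager sets $U\setminus B_i$ do not cover $U$, which contradicts point-countability. This proves (ii).
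\qed

The next lemma shows that the image of a diagonal cover separates the members of some chain.

\begin{Lemma}\label{chain}
Let a carrier $Z$ fit a diagonal cover $\{B_i\}_{i\in I}$ of $I^\omega$. Then there is a strictly increasing chain $\{a_\xi\}$ in $\calS(I)$ such that
$$a_{\xi+1}\setminus a_\xi=\{i\in I\mid a_\xi\in\rho_Z[B_i]\}\quad\text{for all }\xi<\omega_1.$$
Moreover, every $S\subseteq\omega_1$ equals $\{\xi\mid a_\xi\in\rho_Z[B_J]\}$ for some $J\subseteq I$.
\end{Lemma}

{\em Proof.} For $a\in\calS(I)$ let $N(a)=\{i\mid a\in\rho_Z[B_i]\}$. This set is countable by (ii), and it is non-empty by (i) with $J=I$. If $i\in N(a)$ then $a=\rho(z)$ for some $z\in B_i$, and so $i\notin a$ because the cover is diagonal. Thus $N(a)\cap a=\emptyset$.

Take any $a_0\in\calS(I)$, put $a_{\xi+1}=a_\xi\cup N(a_\xi)$, and take unions at limit steps. This gives the chain. Given $S$, let $J=\bigcup_{\xi\in S}N(a_\xi)$. By (i), $a_\xi\in\rho_Z[B_J]$ iff $N(a_\xi)$ meets $J$. Since the sets $N(a_\xi)$ are non-empty and pairwise disjoint, this happens iff $\xi\in S$.
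\qed

In second countable spaces the category quantifier preserves the levels of the Borel hierarchy. Our substitute for this fact is the following zero-one law, a variant of well known arguments from \cite{ku77,fk78}.

\begin{Lemma}\label{zeroone}
Let $B\subseteq I^\omega$ be Souslin and let $\{a_\xi\}$ be a chain in $\calS(I)$. Then the set $\{\xi\mid a_\xi\in\rho[B]\}$ is not bistationary.
\end{Lemma}

{\em Proof.} Let $K=\bigcup_\xi a_\xi$. The set $B\cap K^\omega$ has the Baire property in $K^\omega$. So there are an open set $U\subseteq K^\omega$ and dense open sets $G_n\subseteq K^\omega$ such that $B$ and $U$ agree on $\bigcap_nG_n$. For $s\in K^*$ and $n<\omega$ choose $t(s,n)\in K^*$ extending $s$ with $t(s,n)K^\omega\subseteq G_n$. By Proposition \ref{club}, for all $\xi$ in some club we have $t(s,n)\in a_\xi^*$ whenever $s\in a_\xi^*$ and $n<\omega$.

For such $\xi$ every $G_n\cap a_\xi^\omega$ is dense and open in $a_\xi^\omega$. As $\rho^{-1}(a_\xi)$ is a dense $\bfPi^0_2$-subset of $a_\xi^\omega$, it follows that $a_\xi\in\rho[B]$ iff $U\cap a_\xi^\omega\neq\emptyset$. The last condition never holds if $U=\emptyset$. Otherwise $U$ contains a set $sK^\omega$, and the condition holds for all sufficiently large $\xi$.
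\qed

\section{Additive families in absolute Souslin spaces}\label{results}

In this section we combine the two transfers. In the theorems and corollaries below $X$ is an absolute Souslin space, and we keep the notation of Section \ref{transfer}.

\subsection{Reflection property}\label{reflect}

Here we show that the absence of a $\sigma$-discrete refinement is witnessed by $\aleph_1$ points, whatever the weight of the space. Additivity is not needed for this.

\begin{Theorem}\label{refl}
Let $\calA$ be a point-countable family of co-Souslin subsets of $X$ and let $D$ be positive. Then there are points $x_\xi\in D$, $\xi<\omega_1$, such that the sets $I(x_\xi)$ are non-empty and pairwise disjoint, and $\{x_\xi\mid\xi\in S\}$ is not small for any stationary $S\subseteq\omega_1$.
\end{Theorem}

{\em Proof.} Take $\varphi:I^\omega\to D$ from Proposition \ref{diag}. The diagonal cover $B_i=\varphi^{-1}(A_i)$ is point-countable. Choose a point $z_a$ in each fiber $\rho^{-1}(a)$. By Lemma \ref{fits}(1), we may apply Lemma \ref{chain} to the carrier formed by these points. Let $\{a_\xi\}$ be the resulting chain, let $K$ be its union, and put $x_\xi=\varphi(z_{a_\xi})$. Then
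$$I(x_\xi)=a_{\xi+1}\setminus a_\xi,$$
so these sets are non-empty and pairwise disjoint.

Suppose that $S$ is stationary and a table $c$ covers $\{x_\xi\mid\xi\in S\}$. For $s\in K^*$ put
$$g(s)=K\cap\bigcup\{c(V)\mid V\in\calB,\ \varphi(sI^\omega)\subseteq V\}.$$
Since $\varphi(sI^\omega)$ is non-empty, $g(s)$ is countable. By Proposition \ref{club}, there is $\xi\in S$ such that $g(s)\subseteq a_\xi$ for all $s\in a_\xi^*$.

Choose $V\in\calB$ and $i\in c(V)$ with $x_\xi\in V\cap A_i$. Then $i\in I(x_\xi)$, so $i\in K\setminus a_\xi$. By continuity of $\varphi$, some prefix $s$ of $z_{a_\xi}$ satisfies $\varphi(sI^\omega)\subseteq V$. But then $s\in a_\xi^*$ and $i\in g(s)\subseteq a_\xi$, a contradiction.
\qed

\begin{Corollary}\label{split}
Under the assumptions of Theorem \ref{refl}, there is $J\subseteq I$ of cardinality $\aleph_1$ such that neither $D\setminus A_{I\setminus J}$ nor $D\setminus A_J$ is small.
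\end{Corollary}

{\em Proof.} Let $S$ be bistationary and $J=\bigcup_{\xi\in S}I(x_\xi)$. The first set contains $x_\xi$ for all $\xi\in S$, and the second contains $x_\xi$ for all $\xi\notin S$.
\qed

\subsection{Borel-additive families}\label{borel}

Here we solve the problem stated in the Introduction.

\begin{Theorem}\label{main}
Let $\calA$ be a point-countable co-Souslin-additive family in an absolute Souslin space, and let its union be Souslin. Then $\calA$ has a $\sigma$-discrete refinement. In particular, every point-countable Borel-additive family in a complete metric space has a $\sigma$-discrete refinement.
\end{Theorem}

{\em Proof.} Suppose not. By Lemma \ref{ideal}(3), the set $A_I$ is positive. For each positive set $E$ choose $J(E)\subseteq I$ by Corollary \ref{split}, and put
$$\Phi(E,0)=E\setminus A_{I\setminus J(E)},\qquad\Phi(E,1)=E\setminus A_{J(E)}.$$
These sets are not small, and they are Souslin because $\calA$ is co-Souslin-additive. So they are positive. Let the sets $E_s$ and the continuous function $\psi:2^\omega\to A_I$ be given by Lemma \ref{fusion} with $L=\{0,1\}$ and $D=A_I$.

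Consider distinct $z,z'\in2^\omega$ with the longest common prefix $s$, say $s0\sqsubseteq z$ and $s1\sqsubseteq z'$. Since $\psi(z)\in\Phi(E_s,0)$, we have $I(\psi(z))\subseteq J(E_s)$. Since $\psi(z')\in\Phi(E_s,1)$, we have $I(\psi(z'))\cap J(E_s)=\emptyset$. Thus the sets $I(\psi(z))$, $z\in2^\omega$, are pairwise disjoint. They are non-empty because $\psi(z)\in A_I$.

Now let $M\subseteq2^\omega$ be arbitrary and let $J=\bigcup_{z\in M}I(\psi(z))$. Then $M=\psi^{-1}(A_J)$, so $M$ is co-Souslin. This is impossible, since the Cantor space has only $2^{\aleph_0}$ co-Souslin subsets.
\qed

We will apply the theorem in the form of a reduction property. In the next corollary and in Theorem \ref{select}, $\bfGamma$ is either one of the classes $\bfSig^0_\alpha(X)$, $2\leq\alpha<\omega_1$, or the class of bi-Souslin subsets of $X$. It is closed under finite intersections and, by Proposition \ref{discr}, under unions of $\sigma$-discrete collections.

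\begin{Corollary}\label{reduct}
Every point-countable $\bfGamma$-additive family in $X$ has a $\sigma$-discrete refinement consisting of pairwise disjoint $\bfGamma$-sets.
\end{Corollary}

{\em Proof.} By Theorem \ref{main} and Lemma \ref{ideal}(3), there is a refinement $\bigcup_n\calR_n$ in which every $\calR_n$ is a discrete collection of $\bfGamma$-sets. We may assume that the complement of each $\bigcup\calR_n$ is in $\bfGamma$. For the bi-Souslin sets this holds by Proposition \ref{discr}.

For $\bfGamma=\bfSig^0_\alpha(X)$, let $\beta_0,\beta_1,\ldots$ list the ordinals $1\leq\beta<\alpha$, each infinitely often. Write every $R\in\calR_n$ as $\bigcup_mR_m$ with $R_m\in\bfPi^0_{\beta_m}(X)$, possibly empty, and replace $\calR_n$ by the discrete collections $\{R_m\mid R\in\calR_n\}$, $m<\omega$. By Proposition \ref{discr}, the union of the $m$-th of them is $\bfPi^0_{\beta_m}$, so its complement is in $\bfGamma$.

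It remains to replace each $R\in\calR_n$ by $R\setminus\bigcup_{k<n}\bigcup\calR_k$.
\qed

\subsection{Souslin-additive families}\label{sadd}

If the unions are only Souslin then the sets $\Phi(E,l)$ in the proof of Theorem \ref{main} need not be Souslin, and the splitting cannot be iterated. Here we treat this case by the quantifier over the whole fibers.

\begin{Theorem}\label{souslin}
Assume $\covM>\aleph_1$. Then every point-countable Souslin-additive family of co-Souslin (in particular, of Borel) subsets of $X$ has a $\sigma$-discrete refinement.
\end{Theorem}

{\em Proof.} Suppose not, so $A_I$ is positive. Take $J$ from Corollary \ref{split} for $D=A_I$. The set $A_J$ contains $A_I\setminus A_{I\setminus J}$, hence it is not small. In particular, it is not covered by a table with values in $J$, so the subfamily $\{A_i\}_{i\in J}$ is again a counterexample. Thus we may assume that $|I|=\aleph_1$.

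By Proposition \ref{diag}, there is a point-countable Souslin-additive diagonal cover $\{B_i\}_{i\in I}$ of $I^\omega$. By Lemma \ref{fits}(2), the carrier $I^\omega$ fits it. By Lemma \ref{chain}, there are a chain $\{a_\xi\}$ and a set $J'\subseteq I$ such that $\{\xi\mid a_\xi\in\rho[B_{J'}]\}$ is bistationary. This contradicts Lemma \ref{zeroone}.
\qed

\subsection{Measurable selectors}\label{selectors}

Here we answer the question of Kaniewski and Pol. Let $F$ assign a subset $F(x)$ of a metric space $Y$ to each $x\in X$. For $U\subseteq Y$ put $F^-(U)=\{x\mid F(x)\cap U\neq\emptyset\}$. The multifunction $F$ is {\em lower $\bfGamma$-measurable} if $F^-(U)\in\bfGamma$ for every open $U$. A function $f:X\to Y$ is {\em $\bfGamma$-measurable} if $f^{-1}(U)\in\bfGamma$ for every open $U$, and it is a {\em selector} of $F$ if $f(x)\in F(x)$ for all $x$.

Given Corollary \ref{reduct}, the proof of the next theorem follows the approximation scheme of Kuratowski and Ryll-Nardzewski \cite{kr65}, as in \cite{kp75,ha86}.

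\begin{Theorem}\label{select}
Let $X$ be an absolute Souslin space, $(Y,d)$ a metric space, and $F$ a lower $\bfGamma$-measurable multifunction on $X$ whose values are non-empty separable $d$-complete subsets of $Y$. Then $F$ has a $\bfGamma$-measurable selector.
\end{Theorem}

{\em Proof.} We construct $\sigma$-discrete partitions $\calP_n$ of $X$ into $\bfGamma$-sets and open sets $U_{n,P}\subseteq Y$, $P\in\calP_n$, such that:
\begin{enumerate}
\item[(a)] $P\subseteq F^-(U_{n,P})$, and for $n\geq1$ the diameter of $U_{n,P}$ is at most $2^{-n}$;
\item[(b)] for each $P'\in\calP_{n+1}$ there is $P\in\calP_n$ with $P'\subseteq P$ and $U_{n+1,P'}\subseteq U_{n,P}$.
\end{enumerate}
Let $\calP_0=\{X\}$ and $U_{0,X}=Y$. Fix a $\sigma$-discrete base of $Y$. Given $P\in\calP_n$, let $\mathcal W$ consist of the basic sets $W\subseteq U_{n,P}$ of diameter at most $2^{-n-1}$. The family $\{P\cap F^-(W)\}_{W\in\mathcal W}$ has union $P$ and is $\bfGamma$-additive, since $F^-$ commutes with unions. It is point-countable, since a separable set meets only countably many members of a $\sigma$-discrete collection of open sets.

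By Corollary \ref{reduct}, $P$ has a partition into $\bfGamma$-sets $P'$, $\sigma$-discrete in $X$, such that each $P'$ is contained in $F^-(W)$ for some $W\in\mathcal W$. Let $U_{n+1,P'}$ be such a $W$, and let $\calP_{n+1}$ be the union of these partitions over all $P\in\calP_n$. Discrete collections placed inside distinct members of a discrete collection together form a discrete collection, so $\calP_{n+1}$ is $\sigma$-discrete.

For $x\in X$ let $U_n(x)=U_{n,P}$, where $x\in P\in\calP_n$. These sets decrease, meet $F(x)$, and have diameters tending to $0$. As $F(x)$ is complete, their closures have a unique common point $f(x)$, and $f(x)\in F(x)$. For every open $U\subseteq Y$ we have
$$f^{-1}(U)=\bigcup_n\bigcup\{P\in\calP_n\mid\overline{U_{n,P}}\subseteq U\}.$$
This is the union of a $\sigma$-discrete collection of $\bfGamma$-sets, so it is in $\bfGamma$.
\qed

As an application we obtain a non-separable companion to the preservation theorems of \cite{sr07,br,se19}, for maps which need not be open.

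\begin{Corollary}\label{preserve}
Let $h:Y\to X$ be a continuous surjection with separable fibers from a complete metric space $Y$, let $1\leq\alpha<\omega_1$, and let $h(U)\in\bfSig^0_{1+\alpha}(X)$ for all open $U\subseteq Y$. Then $h$ has a $\bfSig^0_{1+\alpha}$-measurable right inverse. Consequently, for all $A\subseteq X$ and $\beta<\omega_1$, $h^{-1}(A)\in\bfSig^0_{1+\beta}(Y)$ implies $A\in\bfSig^0_{1+\alpha+\beta}(X)$.
\end{Corollary}

{\em Proof.} Let $f$ be the selector of $F(x)=h^{-1}(x)$ given by Theorem \ref{select}. Then $A=f^{-1}(h^{-1}(A))$. By induction on $\beta$, the $f$-preimages of $\bfSig^0_{1+\beta}$-sets are $\bfSig^0_{1+\alpha+\beta}$.
\qed

\subsection{Necessity of the assumptions}\label{examples}

Here we show that Theorems \ref{main} and \ref{souslin} cannot be improved in several natural directions. Examples of this sort are known (cf.\ \cite{ha86,fr87}), and we claim no novelty for them. Note that in a separable metric space a family has a $\sigma$-discrete refinement iff some countable subfamily has the same union.

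By a theorem of Hausdorff \cite{ha36}, $2^\omega$ is the union of a strictly increasing sequence $\{H_\xi\}_{\xi<\omega_1}$ of $\bfPi^0_2$-sets. This cover is Borel-additive and has no countable subcover, so one cannot allow the sets $I(x)$ to have cardinality $\aleph_1$. The family $\{2^\omega\setminus H_\xi\}_{\xi<\omega_1}$ is point-countable and $\bfSig^0_2$-additive. It has uncountably many non-empty members, hence it is not $\sigma$-discretely decomposable. So the conclusion of Theorem \ref{main} cannot be strengthened to decomposability.

Now choose $y_\xi\in H_{\xi+1}\setminus H_\xi$, let $E=\{y_\xi\mid\xi<\omega_1\}$, and assume MA, $\neg$CH and $\omega_1=\omega_1^L$. By \cite{ms70}, this assumption is consistent and implies that every subset of $E$ is $\bfPi^0_2$ in $E$ and co-Souslin in $2^\omega$. The family of singletons of $E$, considered in the space $E$, shows that in ZFC the assumption on the space cannot be dropped from Theorem \ref{main}. Considered in $2^\omega$, it shows the same for the assumption on the union.

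Under the same hypothesis put $A_\xi=(2^\omega\setminus(H_\xi\cup E))\cup\{y_\xi\}$. For non-empty $J\subseteq\omega_1$ we have
$$A_J=2^\omega\setminus(H_{\min J}\cup\{y_\eta\mid\eta\notin J\}).$$
So this point-countable family is Souslin-additive. It has no $\sigma$-discrete refinement, because $y_\xi$ belongs to $A_\xi$ only. Thus co-Souslin-additivity cannot be replaced by Souslin-additivity in Theorem \ref{main}, and the assumption that the members are co-Souslin cannot be dropped from Theorem \ref{souslin}.

\section{Future work}\label{con}

We do not know whether Theorem \ref{souslin} is provable in ZFC. The hypothesis $\covM>\aleph_1$ enters only through Lemma \ref{fits}(2), so it would suffice to find a carrier which fits the given cover and still obeys the zero-one law.

Suppose that all the sets $F^-(U)$ in Theorem \ref{select} are Borel but their classes are unbounded. Then the theorem gives a selector measurable with respect to the bi-Souslin sets. It would be interesting to know when it can be made Borel.

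Finally, our ideal of small sets relies on a $\sigma$-discrete base. In non-metrizable spaces, e.g.\ in compact ones, the natural conclusion is the existence of a $\sigma$-scattered refinement. The main obstacle to such an extension is to find a substitute for Theorem \ref{refl}.

\begin{thebibliography}{99}

\bibitem{br} de Brecht M. Quasi-Polish spaces. {\em Annals of Pure and Applied Logic}, 164 (2013), 356--381.

\bibitem{en89} Engelking R. {\em General Topology}. Heldermann, Berlin, 1989.

\bibitem{fl79} Fleissner W.G. An axiom for nonseparable Borel theory. {\em Trans. Amer. Math. Soc.}, 251 (1979), 309--328.

\bibitem{fk78} Fleissner W.G., Kunen K. Barely Baire spaces. {\em Fund. Math.}, 101 (1978), 229--240.

\bibitem{fr87} Fremlin D.H. Measure-additive coverings and measurable selectors. {\em Dissertationes Math.}, 260 (1987).

\bibitem{ha71} Hansell R.W. Borel measurable mappings for nonseparable metric spaces. {\em Trans. Amer. Math. Soc.}, 161 (1971), 145--169.

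\bibitem{ha86} Hansell R.W. $F_\sigma$-set covers of analytic spaces and first class selectors. {\em Proc. Amer. Math. Soc.}, 96 (1986), 365--371.

\bibitem{ha36} Hausdorff F. Summen von $\aleph_1$ Mengen. {\em Fund. Math.}, 26 (1936), 241--255.

\bibitem{je03} Jech T. {\em Set Theory}. Third edition, Springer, Berlin, 2003.

\bibitem{kp75} Kaniewski J., Pol R. Borel-measurable selectors for compact-valued mappings in the non-separable case. {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 23 (1975), 1043--1050.

\bibitem{ke95} Kechris A.S. {\em Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem{ku77} Kueker D.W. Countable approximations and L\"owenheim-Skolem theorems. {\em Annals of Mathematical Logic}, 11 (1977), 57--103.

\bibitem{ku66} Kuratowski K. {\em Topology}, Vol. I. Academic Press, New York, 1966.

\bibitem{kr65} Kuratowski K., Ryll-Nardzewski C. A general theorem on selectors. {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 13 (1965), 397--403.

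\bibitem{ms70} Martin D.A., Solovay R.M. Internal Cohen extensions. {\em Annals of Mathematical Logic}, 2 (1970), 143--178.

\bibitem{mo35} Montgomery D. Non-separable metric spaces. {\em Fund. Math.}, 25 (1935), 527--533.

\bibitem{po77} Pol R. Note on decompositions of metrizable spaces I. {\em Fund. Math.}, 95 (1977), 95--103.

\bibitem{po78} Pol R. Note on decompositions of metrizable spaces II. {\em Fund. Math.}, 100 (1978), 129--143.

\bibitem{sr07} Saint Raymond J. Preservation of the Borel class under countable-compact-covering mappings. {\em Topology and its Applications}, 154 (2007), 1714--1725.

\bibitem{se19} Selivanov V.L. A $Q$-Wadge hierarchy in quasi-Polish spaces. arXiv preprint, November 2019.

\bibitem{sp07} Spurn\'y J. $G_\delta$-additive families in absolute Souslin spaces and Borel measurable selectors. {\em Topology and its Applications}, 154 (2007), 2779--2785.

\bibitem{sz11} Spurn\'y J., Zelen\'y M. Additive families of low Borel classes and Borel measurable selectors. {\em Canad. Math. Bull.}, 54 (2011), 180--192.

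\end{thebibliography}
\end{document}
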